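# Categorification of tree and one-loop amplitudes for polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triangulated categories that compute the planar amplitudes of a scalar field theory with an arbitrary polynomial potential are constructed, at tree level and at one loop. For each order in the couplings the category consists of cyclically graded matrix factorizations, with one irreducible factor for each interaction vertex. It is Hom-finite and has finitely many indecomposable rigid objects, all of which are determined. The maximal rigid objects are shown to be Feynman diagrams with labelled vertices, so that the amplitude is a sum over them. At tree level this provides a category for the pseudo-periodic meshes of Barmeier, Oak, Pal, Ray and Treffinger. At one loop it extends the type $D$ description beyond the cubic theory.

## 1 Introduction

The ABHY construction [1] expresses tree amplitudes of a cubic scalar theory through the associahedron. It has been extended to higher interactions [2–4], to one loop [5, 6], and, by means of curve integrals, to all loops and general coloured Lagrangians [7, 8].

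A categorical version for the cubic theory was given in [9]. Barmeier, Oak, Pal, Ray and Treffinger [10] then identified the tree diagrams of $\phi^{m+2}$ theory with the cluster tilting objects of an $m$-cluster category of type $A$. For a potential with several terms they found a mesh of planar variables, which they called a pseudo-periodic category, and left its categorical structure open. The amplitude itself was obtained by a selection rule applied to the cubic theory. They also observed that at one loop the $m$-cluster categories of type $D$ have the wrong number of external legs unless $m=1$. Mixed angulations have since been identified with hearts of $t$-structures in [11, 12]. There the angulations are taken up to isotopy relative to a marked point in each cell, so a Feynman diagram corresponds to an infinite braid group orbit.

In this article we construct, for every potential and every order $\Lambda$ in the couplings, Hom-finite triangulated categories $\mathcal C_\Lambda$ and $\mathcal L_\Lambda$, and classify their rigid objects. The tree amplitude is a normalized sum over all maximal rigid objects of $\mathcal C_\Lambda$ (Theorem 1). The one-loop integrand is a similar sum for $\mathcal L_\Lambda$ (Theorem 2). Both sums are finite, and no selection rule is needed. The mesh of [10] consists of distinguished triangles in $\mathcal C_\Lambda$, but in general contains only some of the propagators.

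Several ingredients come from earlier work. The category $\mathcal C_\Lambda$ is a one-parameter deformation of the Jensen–King–Su model [13] of the type $A$ cluster category. Cohen–Macaulay models of type $D$ appear in [14]. Rigid objects indexed by subsets of the factors of a plane curve occur, without the cyclic grading, in [15, 16]. That rigid modules are gradable is an observation of [17], of which we prove a variant. The commutation relation used at one loop is of the kind introduced in [18]. For cubic theories, the labelled angulations below are the type $A$ cluster parking functions [19].

Section 2 describes the combinatorics. Section 3 constructs the categories and finds their rigid objects. The amplitudes are obtained in section 4.

## 2 Planar diagrams and labelled angulations

Let $V(\phi)=\sum_{m\ge1}\lambda_{m+2}\phi^{m+2}$ be a polynomial. A monomial in the couplings is recorded by a list $\Lambda=(m_1,\dots,m_n)$, with one entry $m_i$ for each vertex of valency $m_i+2$. Let $\Lambda!$ be the product of the factorials of the multiplicities in $\Lambda$. A subset $S\subset\{1,\dots,n\}$ has *weight* $m(S)=\sum_{i\in S}m_i$ and complement $S^c$. A planar diagram with $L$ loops has
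$$N=m_1+\dots+m_n+2-2L$$
external legs. We assume $N\ge3$.

### 2.1 Tree diagrams

A tree diagram is dual to a *$\Lambda$-angulation*, a subdivision of the $N$-gon into $n$ cells with $m_1+2,\dots,m_n+2$ sides. Its propagators are the planar variables $X_{i,j}$ of the diagonals. The amplitude at order $\Lambda$ is
$$\mathcal A^{(0)}_\Lambda=\sum_\Delta\ \prod_{(i,j)\in\Delta}\frac1{X_{i,j}},$$
summed over all $\Lambda$-angulations $\Delta$.

**Example 1** ($(3,4)$ theory). For $\Lambda=(1,1,2)$ and $N=6$, any two of $X_{1,3},X_{1,4},X_{1,5}$ form a term of the amplitude. A condition on pairs of planar variables that admits these three terms also admits the triple. Hence the terms cannot be the maximal rigid objects of a category whose indecomposables are just the planar variables.

The objects must therefore carry more information. A $\Lambda$-angulation is *labelled* if its cells are numbered so that cell $i$ has $m_i+2$ sides. This can be done in $\Lambda!$ ways.

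A *labelled diagonal* is a pair $(S,j)$, with $j\in\mathbf Z/N$ and $S$ a nonempty proper subset. It joins $j-m(S)-1$ to $j$. The string of $m(S)+1$ edges from the first vertex to the second is its *side*, and carries the label $S$. We identify $(S,j)$ with $(S^c,j-m(S)-1)$, which describes the same diagonal from the other side.

Two labelled diagonals are *compatible* if they can be written as $(S,j)$ and $(T,j')$ with $S\subset T$ and the first side contained in the second. The last condition means $j'-j\in[0,m(T\setminus S)]$ modulo $N$.

**Lemma 1.** *Maximal sets of pairwise compatible labelled diagonals are in bijection with labelled $\Lambda$-angulations. Their number is $N(N+1)\cdots(N+n-2)$.*

*Proof.* Distinct compatible labelled diagonals have distinct, noncrossing underlying diagonals, so they subdivide the polygon. The diagonals bounding a cell $C$ have disjoint labels on the sides facing away from $C$. Let $S_C$ be the complement of the union of these labels. Counting edges shows that $C$ has $m(S_C)+2$ sides. By induction on the number of cells behind a diagonal, its label is the disjoint union of their sets $S_C$.

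Thus a compatible set is the same as a subdivision together with a partition of $\{1,\dots,n\}$ into sets $S_C$ of the right weights. A cell can be cut further exactly when $S_C$ has at least two elements. This gives the bijection.

Rooted at an edge, a labelled angulation is a plane tree with $N-1$ leaves and $n$ distinct internal vertices of prescribed degrees. By the cycle lemma there are $(N+n-2)!/(N-1)!$ of these. ∎

### 2.2 One-loop diagrams

For $L=1$ a diagram is dual to a subdivision of a once-punctured $N$-gon that uses the puncture as a vertex. A *radius* ending at $j$ gives a loop propagator $Y_j$. A *chord* cutting off the $s+1$ edges from $j-s-1$ to $j$, where $1\le s\le N-1$, gives $X_{j-s-1,j}$. As in [5], chords passing on different sides of the puncture are distinguished. The integrand $\mathcal A^{(1)}_\Lambda$ is the sum over diagrams of the products of inverse propagators.

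A chord with $s=N-1$ encircles a single radius. It occurs exactly when the loop is a tadpole attached at a cubic vertex. We call such a diagram a *cubic tadpole*.

Cutting along a radius gives a bijection between the diagrams containing that radius and the $\Lambda$-angulations of an $(N+2)$-gon.

## 3 Matrix factorizations and rigid objects

### 3.1 The categories

Let $A=\mathbf Q[[y,z]]$, and write $\bar\omega(y,z)=\omega(-y,z)$. Choose forms $f_i\in\mathbf Q[y,z]$ of degree $m_i$, irreducible and monic in $y$, such that the $2n$ forms $f_i,\bar f_i$ are pairwise coprime. One may take $f_i=(y+Kz)^{m_i}-\ell_iz^{m_i}$, with distinct primes $\ell_i$ and an integer $K>\max\ell_i$. Put $f_S=\prod_{i\in S}f_i$ and $f=f_1\cdots f_n$. Irreducibility over $\mathbf Q$ is what will prevent a vertex from splitting into cubic ones.

*Tree level.* Here $\deg f=N-2$. Grade $A$ by $\mathbf Z/N$, with $y,z$ in degree $1$. An object of $\mathcal C_\Lambda$ is a finitely generated free graded $A$-module $P$ with an $A$-linear map $x$ of degree $-1$ such that
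$$x^2=f.$$

*One loop.* Here $\deg f=N$. Grade $A$ by $\mathbf Z/2N$, again with $y,z$ in degree $1$, and put
$$e=f(0,z),\qquad g=f\bar f,\qquad h=(g-e^2)/y^2 .$$
An object of $\mathcal L_\Lambda$ is a finitely generated free graded $A$-module $P$ with $\mathbf Q[[y^2,z]]$-linear maps $\theta$ of degree $N$ and $x$ of degree $-1$ such that
$$\theta^2=1,\qquad \theta y=-y\theta,\qquad \theta x=-x\theta,\qquad xy-yx=2e\theta,\qquad x^2=h.$$

In both cases $\operatorname{Hom}^i(M,M')$ consists of the $A$-linear maps $\varphi$ of degree $-i$. At one loop we also require $\varphi\theta=(-1)^i\theta\varphi$. The differential is
$$d\varphi=x\varphi-(-1)^i\varphi x .$$
Its cohomology is denoted $\operatorname{Ext}^i(M,M')$, and the morphisms of the category are $\operatorname{Ext}^0$.

The shift $[1]$ raises the degrees of generators by one and changes the signs of $x$ and $\theta$. The cone of a closed map $\varphi:M\to M'$ is $M'\oplus M[1]$, with $\varphi$ as the off-diagonal entry of $x$. A differential graded category with shifts and cones has a triangulated homotopy category [20]. So $\mathcal C_\Lambda$ and $\mathcal L_\Lambda$ are triangulated.

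Let us check that they are Hom-finite. Let $A_0$ be the degree zero part of $A$ at tree level, and of $\mathbf Q[[y^2,z]]$ at one loop. Each $\operatorname{Hom}^i$ is finitely generated over $A_0$.

At tree level, differentiating $x^2=f$ gives $d(\omega\,\partial x)=\omega\,\partial f$ for $\partial=\partial_y,\partial_z$, whenever the right side lies in $A_0$. At one loop, the map $c=yx+e\theta$ is $A$-linear, commutes with $\theta$ and satisfies $c^2=g$. In a basis permuted by $\theta$ we obtain, for $\omega=\bar\omega$ of suitable degree,
$$d(\omega y\,\partial_zc)=\omega\,\partial_zg,\qquad d(\omega y^2\partial_yc)=\omega y\,\partial_yg .$$
The forms $f$ and $g$ are squarefree and prime to $y$. Hence in both cases an ideal of finite codimension in $A_0$ annihilates $\operatorname{Ext}^i$, which is therefore finite-dimensional.

Since $A_0$ is complete and local, every object is a sum of objects whose rings of closed degree zero endomorphisms are local. So both categories are Krull–Schmidt. Two such summands that are nonzero and isomorphic in the category are isomorphic as modules.

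An object $M$ is called *rigid* if
$$\operatorname{Ext}^1(M,M)=\operatorname{Ext}^2(M,M)=\operatorname{Ext}^3(M,M)=0 .$$
It is *maximal rigid* if its indecomposable summands are distinct and no further one can be added without losing rigidity.

### 3.2 Diagonals, chords and radii

At tree level, let $I(S,j)$ have basis $p,q$ in degrees $j$ and $j-m(S)-1$, with
$$xp=f_Sq,\qquad xq=f_{S^c}\,p .$$
Exchanging $p$ and $q$ realizes the identification of labelled diagonals in section 2.1.

At one loop it is convenient to describe half of the module. A *graded pair* is a free $\mathbf Z$-graded $\mathbf Q[y,z]$-module $P_0$ of finite rank with an operator $\kappa$ of degree $N$ such that
$$\kappa\omega=\bar\omega\kappa,\qquad \kappa^2=g,\qquad \kappa\equiv e \pmod y .$$
The operator $v=y^{-1}(\kappa-e)$ satisfies $vy+yv=-2e$ and $v^2=-h$. So the completion of $P_0\oplus\theta P_0$, with $x=-\theta v$ on $P_0$, is an object of $\mathcal L_\Lambda$.

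A *signed subset* $\sigma$ is a subset $S$ with a sign $\sigma_i$ for each element. Put $\gamma_\sigma=\prod_{i\in S}f_i(\sigma_iy,z)$. For a signing $\varepsilon$ of the whole set $\{1,\dots,n\}$, the *radius* $R(\varepsilon,j)$ has one generator $p$ in degree $j$, with
$$\kappa p=\gamma_\varepsilon p .$$
For $1\le m(S)\le N-2$, the *chord* $D(\sigma,j)$ has generators $p,q$ in degrees $j$ and $j+m(S^c)-1$, with
$$\kappa p=\gamma_\sigma(e'p+yq),\qquad \kappa q=\gamma_\sigma(e'q-yh'p).$$
Here $e',h'$ are formed from $f_{S^c}$ as $e,h$ are from $f$. We draw $R(\varepsilon,j)$ as the radius at $j$, and $D(\sigma,j)$ as the chord from $j-m(S)-1$ to $j$.

As objects of $\mathcal L_\Lambda$ these depend on $j$ modulo $2N$. Using $\theta p$ as generator gives
$$R(\varepsilon,j)\cong R(-\varepsilon,j+N),\qquad D(\sigma,j)\cong D(-\sigma,j+N). \tag{1}$$

For two graded pairs, let $E^+$ be the graded space of linear maps $P_0\to P_0'$. Let $E^-$ be that of the maps with $\varphi\omega=\bar\omega\varphi$, and let $Z^\pm\subset E^\pm$ consist of the maps commuting with $\kappa$. An element of $\operatorname{Hom}^i$ is determined by its restriction $\varphi_++\theta\varphi_-$ to $P_0$. Up to sign, $d$ acts on each component by
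$$\varphi\mapsto y^{-1}(\kappa\varphi-\varphi\kappa).$$
This operation has degree $N-1$ and exchanges $E^+$ and $E^-$. If $H^\pm$ is its cohomology, then
$$\operatorname{Ext}^i=\bigoplus_{k\equiv-i}H^+_k\ \oplus\bigoplus_{k\equiv N-i}H^-_k , \tag{2}$$
with congruences modulo $2N$. Denoting Hilbert series in $t$ by the same letters, we have
$$H^\pm=Z^\pm-t^{N-1}(E^\mp-Z^\mp). \tag{3}$$

### 3.3 Extensions

Call two objects *orthogonal* if $\operatorname{Ext}^1,\operatorname{Ext}^2,\operatorname{Ext}^3$ vanish between them in both directions. For a source with data $(S,j)$ and a target with data $(T,j')$, put
$$\eta=j-j',\qquad u=m(S\setminus T),\qquad u'=m(T\setminus S),\qquad r=m(S^c\cap T^c).$$

**Proposition 2.** *The objects $I(S,j)$ and $I(T,j')$ are orthogonal if and only if the labelled diagonals are compatible.*

*Proof.* Let $a=m(S\cap T)$, so that $a+u+u'+r=N-2$. The differential exchanges diagonal and off-diagonal matrices. A closed diagonal map has the form
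$$p\mapsto\omega f_{S\setminus T}\,p',\qquad q\mapsto\pm\omega f_{T\setminus S}\,q'.$$
It is exact precisely when $\omega$ lies in the ideal $(f_{S\cap T},f_{S^c\cap T^c})$. The quotient by this ideal is zero if $ar=0$. Otherwise it is a complete intersection, nonzero exactly in the polynomial degrees $0,\dots,a+r-2$.

The map has degree $u+\deg\omega-\eta$. So diagonal maps contribute to one of the three groups exactly when
$$ar\ne0\quad\text{and}\quad\eta\in[u+1,\,N-u'-1].$$
Describing the target from its other side, we see that off-diagonal maps contribute exactly when
$$uu'\neq0\quad\text{and}\quad\eta\in[-u',u].$$
The two intervals are complementary in $\mathbf Z/N$. Thus the groups vanish if and only if $\eta$ lies in the first interval and $a$ or $r$ is zero, or $\eta$ lies in the second and $u$ or $u'$ is zero. These are the four ways of being compatible, and compatibility is symmetric. ∎

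At one loop, let $a$ and $b$ be the weights of the parts of $S\cap T$ on which the signs agree and differ, respectively. Then $a+b+u+u'+r=N$. Renaming one object by (1) exchanges $a$ with $b$ and shifts $\eta$ by $N$, so we may assume $a\ge b$.

**Proposition 3.** *Let $a\ge b$ and read $\eta$ modulo $2N$. Orthogonality holds in exactly the following cases.*

1. *Two radii: $\eta=\pm b$, or $b=1$ and $\eta=0$.*
2. *A chord $(S,j)$ and a radius at $j'$: $b=0$ and $-\eta\in[0,u'-1]$.*
3. *Two chords: $b=0$ and one of the following holds:*
   - *$u=0$ and $-\eta\in[0,u']$;*
   - *$u'=0$ and $\eta\in[0,u]$;*
   - *$a=0$ and $\eta\in[u+1,u+r-1]$ modulo $N$.*

The third case says that the chords are nested with nested labels, or have disjoint sides and disjoint labels.

*Proof.* We compute the Hilbert series with $p$ and $p'$ placed in degree zero. Factor the polynomial $\gamma$ of the source as $\alpha\beta\mu$, the three factors being those counted by $a,b,u$. The polynomial of the target is then $\alpha\bar\beta$ times factors indexed outside $S$.

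For two radii, $p\mapsto\omega p'$ commutes with $\kappa$ if and only if $\omega\beta=\bar\omega\bar\beta$. This means $\omega\in\bar\beta\,\mathbf Q[y^2,z]$, so
$$Z^+=\frac{t^b}{(1-t)(1-t^2)} .$$

If the source is a chord, then $p,\kappa p$ form a basis over the field of fractions. A map commuting with $\kappa$ is therefore determined by the image $w$ of $p$. It is defined on $q$ if and only if $\kappa w-\gamma e'w\in y\gamma P_0'$. Divisibility by $y$ is automatic, so the condition is $\kappa w\in\gamma P'_0$. When the target is a radius this says $w\in\bar\beta P_0'$, and
$$Z^+=\frac{t^b}{(1-t)^2}.$$

When the target is a chord, write its operator as its polynomial $\gamma$ times $\kappa''$, with entries formed from $e'',h''$. The condition is $\kappa''w\in\beta\mu P_0'$. The determinant of $\kappa''$ is $f_{T^c}\bar f_{T^c}$, which is prime to $\beta$ and divisible by $\mu$. Modulo $\beta$ the condition again says $w\in\bar\beta P_0'$. Modulo $\mu$, for $w=w_1p'+w_2q'$, it is the single congruence $y\bar w_1+e''\bar w_2\equiv0$. Since $\mu(0,z)$ divides $e''$, we have $e''\equiv-y\rho$ modulo $\mu$ for a form $\rho$ of degree $u+r-1$. The solutions are thus freely generated by $\bar\beta\bar\mu p'$ and $\bar\beta(\bar\rho p'+q')$, so
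$$Z^+=\frac{t^{b+u}(1+t^{r-1})}{(1-t)^2}.$$

Changing the sign of $y$ in the source reverses all its signs. Hence $Z^-$ is obtained from $Z^+$ by exchanging $a$ and $b$. In the three cases $(1-t)^2E^\pm$ equals $1$, $1+t^{1-u'}$ and $(1+t^{1-u'-r})(1+t^{u+r-1})$.

With $[k]_t=(1-t^k)/(1-t)$, equation (3) now gives
$$
\begin{aligned}
(R,R):\quad H^+&=t^b\,[a]_t[a-1]_t/[2]_t,\\
(D,R):\quad H^+&=t^b\,[a]_t[a+u'-1]_t,\\
(D,D):\quad H^+&=t^{b+u}\big([a]_t[a+u+u'+2r-2]_t+t^{r-1}[a+u]_t[a+u']_t\big).
\end{aligned}\tag{4}
$$
The series $H^-$ follow by exchanging $a$ and $b$. Each nonzero product here has positive coefficients on an interval of exponents. The first one is a shifted Gaussian binomial.

Restoring the degrees $j,j'$ lowers the degrees of all maps by $\eta$. By (2), one of the three groups is therefore nonzero exactly when $\eta$ lies in one of the intervals below.

| Pair | From $H^+$ | From $H^-$ |
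|---|---|---|
| $(R,R)$ | $[b+1,\,2N-b-1]$ if $a\ge2$ | $[1-b,\,b-1]$ if $b\ge2$ |
| $(D,R)$ | $[b+1,\,N+a]$ if $a\ge1$ | $[N+a+1,\,2N+b]$ if $b\ge1$ |
| $(D,D)$, first term | $[b+u+1,\,N+a+u+r-1]$ if $a\ge1$ | $[N+a+u+1,\,2N+b+u+r-1]$ if $b\ge1$ |
| $(D,D)$, second term | $[b+u+r,\,N+a+u]$ if $a+u,\,a+u'\ge1$ | $[N+a+u+r,\,2N+b+u]$ if $b+u,\,b+u'\ge1$ |

The first two rows give cases 1 and 2. For two chords with $b\ge1$, the third row covers $\mathbf Z/2N$ if $r\ge1$, and the fourth row does so if $r=0$. If $b=0$ and $a,u,u'\ge1$, the third row on the left and the fourth on the right cover it. The remaining possibilities give case 3, using that $r\ge2$ when $uu'=0$.

Cases 1 and 3 are symmetric in the two objects. It remains to treat extensions from a radius to a chord. The dual of a graded pair is a graded pair under $(\kappa\varphi)(w)=\overline{\varphi(\kappa w)}$, and transposition identifies the spaces $E^\pm$ and $Z^\pm$. The duals of $R(\varepsilon,j')$ and $D(\sigma,j)$ are $R(-\varepsilon,-j')$ and $D(-\sigma,1-j-u')$. This substitution preserves the condition in case 2. ∎

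### 3.4 Classification

**Proposition 4.** *The indecomposable rigid objects of $\mathcal C_\Lambda$ are the $I(S,j)$, one for each labelled diagonal. Those of $\mathcal L_\Lambda$ are the radii and the chords, with no identifications other than (1).*

*Proof.* Let $M$ be rigid and nonzero, with a local ring of closed endomorphisms.

*Step 1: $M$ has a finer grading.* Choose a homogeneous basis, permuted by $\theta$ at one loop. Let $\nabla_0=y\partial_y+z\partial_z$ act on coefficients, and let $2\nu$ be the polynomial degree of $x^2$. The defining relations show that $[\nabla_0,x]-\nu x$ is a closed element of $\operatorname{Hom}^1(M,M)$. By rigidity it equals $d\xi$ for some $\xi$. Then $\nabla=\nabla_0+\xi$ preserves degrees and satisfies
$$[\nabla,y]=y,\qquad[\nabla,z]=z,\qquad[\nabla,x]=\nu x,\qquad[\nabla,\theta]=0 .$$

On each finite-dimensional quotient $P/(y,z)^kP$, group the generalized eigenspaces of $\nabla$ by the normalized trace of the eigenvalue. This trace is additive, Galois invariant and the identity on $\mathbf Q$. We obtain compatible gradings by rational *levels*, defined over $\mathbf Q$, in which $y,z,x,\theta$ have levels $1,1,\nu,0$. Lifting a homogeneous basis of $P/(y,z)P$ shows that $M$ is the completion of a module graded by degree and level.

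Since $M$ is indecomposable, the pairs (degree, level) that occur lie in one coset of the group generated by those of $y,x,\theta$. This group has a character equal to $1$ on $y$ and to $-1$ on $x$ and $\theta$. Indeed, at tree level a relation $k(1,1)+l(-1,\nu)=0$ forces $lN/2\equiv0$ modulo $N$, so $l$ is even. At one loop the group is the direct sum of those generated by $(1,1)$ and $(N,0)$, and $(-1,\nu)=(N-1)(1,1)+(N,0)$.

The character gives an $A$-linear involution $J$ of $P$ that anticommutes with $x$ and $\theta$. At one loop, taking the $+1$ eigenspace of $J$ shows that $M$ comes from a graded pair.

*Step 2: $M/zM$ is indecomposable.* The element $zJ\in\operatorname{Hom}^{-1}(M,M)$ is closed. Lift a closed endomorphism of $M/zM$ to $\psi\in\operatorname{Hom}^0(M,M)$. Then $d\psi=zJ\chi$ for a closed $\chi\in\operatorname{Hom}^2(M,M)$. By rigidity $\chi=d\rho$, and $\psi+zJ\rho$ is a closed lift. So the endomorphism ring of $M/zM$ is a quotient of a local ring.

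*Step 3: tree level.* The module $M/zM$ is a graded factorization of $y^{N-2}$ over $\mathbf Q[y]$. By the Smith normal form it has rank two. Thus $xp=\beta q$ and $xq=\beta'p$ with $\beta\beta'=f$, and unique factorization gives $M\cong I(S,j)$. If $S$ or $S^c$ is empty, this object is contractible.

*Step 4: one loop.* Modulo $z$ the map $x$ is linear and $x^2=(-1)^Ny^{2N-2}$. If $\theta$ is forgotten, $M/zM$ splits into factorizations of rank two. By averaging over $\theta$, it is a summand of the object induced from one of them. Hence $P_0$ has rank at most two. In rank one, $\kappa p=\alpha p$ with $\alpha\bar\alpha=g$ and $\alpha(0,z)=e$, so $M$ is a radius.

In rank two there is a basis with $vp\equiv y^sq$ modulo $z$ and $0\le s\le N-1$. If $s=N-1$, then $v\equiv y^{N-1}U$ for a constant matrix $U$ with $U^2=1$, and $M/zM$ decomposes. So $s\le N-2$. Placing $p$ in degree $0$ and $q$ in degree $N-s-1$, write
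$$\kappa p=\alpha p+y\beta q,\qquad\kappa q=y\beta'p+\delta q,$$
where $\alpha\equiv\delta\equiv e$ modulo $y$, and $\beta$ is monic in $y$ of degree $s$. The relation $\kappa^2=g$ gives
$$\alpha\bar\alpha-y^2\bar\beta\beta'=g,\qquad \bar\alpha\beta=\bar\beta\delta. \tag{5}$$

We claim that $\beta$ and $\bar\beta$ are coprime. Put
$$B_1=y^{-1}(\kappa-\bar\alpha),\qquad B_2=y^{-1}(\kappa-\alpha).$$
By (5), $B_2B_1=\bar\beta\beta'$. Evaluation at $p$ identifies $Z^-$ with the set of $w\in P_0$ such that $B_1w\in\bar\beta P_0$.

Rigidity and (2) give $H^-_{N-2}=0$. Therefore
$$\dim Z^-_{N-2}\le\dim E^+_{-1}=N-s-1 .$$
Since $(P_0)_{N-2}$ has dimension $N-1+s$, the map
$$B_1:(P_0)_{N-2}\longrightarrow(P_0/\bar\beta P_0)_{2N-3}$$
has rank at least $2s$. But $P_0/\bar\beta P_0$ is free of rank $2s$ over $\mathbf Q[z]$. So the image of $B_1$ spans it once $z$ is inverted.

Suppose that a nonconstant form $\pi=\bar\pi$ divides $\beta$. Then $B_2$ acts on $P_0/\pi P_0$ and kills the image of $B_1$, so it acts as zero. The identity $B_2y+yB_2=-2\alpha$ gives $\pi\mid\alpha$. Hence $\kappa=\alpha+yB_2$ maps $P_0$ into $\pi P_0$, and $\pi^2\mid g$. This is impossible, as $g$ is squarefree.

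The only remaining possibility for a common factor is that $y$ divides $\beta$ exactly once. Dividing the second equation of (5) by $y$ and setting $y=0$ then gives $e=-e$. The claim follows.

Now (5) shows that $\beta$ divides both $\alpha$ and $g$. After rescaling $q$ we thus have $\beta=\gamma_\sigma$ for a signed subset $\sigma$, and $\alpha=\gamma_\sigma(e'+y\rho)$ for a form $\rho$. Replacing $q$ by $q+\rho p$ gives the formula for $\kappa p$ in $D(\sigma,j)$. The value of $\kappa q$ is then determined by $\kappa^2=g$. For $s=0$, formula (4) still applies and shows that the object is zero.

*Step 5: the converse.* The listed objects are rigid by Propositions 2 and 3. They are nonzero because $xP\subset(y,z)P$, so the identity is not exact. The objects $I(S,j)$ and the radii have the least possible rank. A decomposable chord would be a sum of two radii. This is excluded because $x$ modulo $z$ has an entry of order $m(S)<N-1$.

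Finally, the reduction modulo $z$ determines the underlying diagonal, chord or radius. Isomorphic rigid objects are orthogonal, so Propositions 2 and 3 force their labels to agree, except for two radii with $b=1$ and $\eta=0$. For such a pair (2) and (4) give $\operatorname{Ext}^0=0$. ∎

## 4 Categorical description of scattering amplitudes

### 4.1 Tree level

Setting $z=0$ turns $\mathcal C_\Lambda$ into the category of $\mathbf Z/N$-graded factorizations of $y^{N-2}$, the model of [13] for the cluster category of type $A_{N-3}$. It sends $I(S,j)$ to the diagonal $(j-m(S)-1,j)$. This assigns a planar variable $X_M$ to each indecomposable rigid object $M$.

**Theorem 1.** *The category $\mathcal C_\Lambda$ has $N(2^{n-1}-1)$ indecomposable rigid objects. Its maximal rigid objects have $n-1$ summands and are in bijection with the labelled $\Lambda$-angulations. Consequently*
$$\mathcal A^{(0)}_\Lambda=\frac1{\Lambda!}\sum_{\mathsf T\ \text{maximal rigid}}\ \prod_{M\text{ summand of }\mathsf T}\frac1{X_M}.$$

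*Proof.* By Propositions 2 and 4, the rigid objects are the sums of pairwise compatible labelled diagonals. Apply Lemma 1. ∎

Let us locate the pseudo-periodic mesh in $\mathcal C_\Lambda$. Extend $\Lambda$ periodically and let $s_k$ be its partial sums. The entries of the mesh of [10] are $X_{1+s_k,\,2+s_l}$ with $0<l-k<n$. They are the planar variables of
$$M_{k,l}=I(\{k+1,\dots,l\},\,2+s_l),$$
with labels read modulo $n$. Mapping $(p,q)$ to $(p,f_{k+1}q)$ lowers the first index from $k+1$ to $k$. Mapping $(p,q)$ to $(f_{l+1}p,q)$ lowers the second from $l+1$ to $l$. With one sign inserted, these maps form a sequence
$$0\to M_{k+1,l+1}\to M_{k,l+1}\oplus M_{k+1,l}\to M_{k,l}\to0 .$$
It is split exact over $A$, hence gives a distinguished triangle. The boundary terms $M_{k,k}$ and $M_{k,k+n}$ are zero in the category. Up to reversal of arrows these triangles are the units of the mesh. Moreover $I(S,j)[1]\cong I(S,j+1)$, which accounts for the period $N$ found in [10].

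**Example 2** ($(3,4)$ theory). For $\Lambda=(1,1,2)$ the mesh of [10] has eighteen entries, with each diagonal of the hexagon occurring twice. These are the eighteen indecomposable rigid objects, and the two occurrences carry different labels. The three terms of Example 1 come from
$$I(\{1\},3)\oplus I(\{1,2\},4),\qquad I(\{1\},3)\oplus I(\{1,3\},5),\qquad I(\{3\},4)\oplus I(\{1,3\},5).$$
The triple does not arise, as there is no chain of subsets with weights $1,2,3$. The $42$ maximal rigid objects give the $21$ terms of the amplitude.

**Example 3** ($(3,4,5)$ and $(4,5)$ theories). For $\Lambda=(1,2,3)$ there are $8\cdot9=72$ terms, as in [10]. For $\Lambda=(2,2,3)$ there are $9\cdot10/2=45$. The expression printed in [10] for this case has $54$ terms, nine of which are repetitions.

**Example 4** ($(3,4,6,10)$ theory). The mesh only reaches labels that are cyclic intervals of $\Lambda$. For $\Lambda=(1,2,4,8)$ distinct subsets have distinct weights. So in any ordering of $\Lambda$, the diagonals that cut off two nonadjacent entries are missing from the mesh, although they are poles of the amplitude. They are present in $\mathcal C_\Lambda$.

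### 4.2 One loop

The summands of a rigid object $\mathsf T$ of $\mathcal L_\Lambda$ draw radii and chords in the punctured polygon. Two of the radii may end at the same vertex. As with tagged arcs in type $D$ [21], we read such a pair as one radius together with the chord encircling it. Let $\Delta(\mathsf T)$ be the resulting picture, and let $W(\mathsf T)$ be the product of its inverse propagators, doubled if such a pair occurs.

**Theorem 2.** *Every maximal rigid object $\mathsf T$ of $\mathcal L_\Lambda$ has $n$ summands, and $\Delta(\mathsf T)$ is a planar one-loop diagram of order $\Lambda$. Each cubic tadpole arises from $2^{n-1}\Lambda!$ maximal rigid objects, and every other diagram from $2^n\Lambda!$. Consequently*
$$\mathcal A^{(1)}_\Lambda=\frac1{2^n\Lambda!}\sum_{\mathsf T\ \text{maximal rigid}}W(\mathsf T).$$

*Proof.* We first show that $\mathsf T$ contains a radius. Suppose it has only chords. By Proposition 3 the outermost ones have disjoint sides and disjoint labels. Choose a vertex $j'$ that is not interior to any of their sides. By (1), each outermost chord can be written as $D(\sigma,j)$ with $j'-j\in[0,m(S^c)-1]$. Let $\varepsilon$ extend all these signed subsets. Then $R(\varepsilon,j')$ is orthogonal to the outermost chords and to those nested in them, contradicting maximality.

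Now fix a radius, which by rotation we take to be $R=R(\varepsilon,N)$. Cut along it to obtain an $(N+2)$-gon with vertices $0,1,\dots,N,*$, where $*$ is the puncture. Write $\varepsilon^C$ for $\varepsilon$ with the signs in $C$ reversed. By Proposition 3, the other indecomposable rigid objects orthogonal to $R$ are the following.

| Object | Range | Labelled diagonal of the $(N+2)$-gon |
|---|---|---|
| $D(\varepsilon\vert_S,k)$ | $m(S)+1\le k\le N$ | $(k-m(S)-1,\,k)$, with $S$ away from $*$ |
| $R(\varepsilon^{B^c},k)$ | $1\le k=m(B)\le N-1$ | $(*,k)$, with $B$ on the side of $0$ |
| $R(\varepsilon^{\{i\}},N)$ | $m_i=1$ | $(0,N)$, with $\{i\}$ on the side of $*$ |

Every labelled diagonal occurs exactly once. Applying Proposition 3 again gives the following conditions for orthogonality.

- Two chords must be nested with nested labels, or disjoint with disjoint labels.
- Two radii of the second row, with $k\le k'$, need $k'-k=m(B\,\triangle\,B')$, which means $B\subset B'$.
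- A chord ending at $k$ and a radius of the second row at $k'$ need either $S\subset B$ and $k\le k'$, or $S\subset B^c$ and $k'\le k-m(S)-1$.
- A radius of the third row is orthogonal to a chord exactly when $i\notin S$. It is orthogonal to no other radius in the table.

These are the compatibility conditions in the $(N+2)$-gon. By Lemma 1, the maximal rigid objects containing $R$ correspond to its labelled $\Lambda$-angulations. Regluing the cut identifies these with the labelled one-loop diagrams containing the given radius. This proves the first assertion.

It remains to count. Let a diagram $\Delta$ have $\ell$ radii. There are $2^n$ radius objects at each vertex and $\Lambda!$ labellings. So there are $\ell\,2^n\Lambda!$ pairs consisting of a maximal rigid $\mathsf T$ with $\Delta(\mathsf T)=\Delta$ and a radius summand of $\mathsf T$. Each such $\mathsf T$ has $\ell$ radius summands, unless $\Delta$ is a cubic tadpole. In that case $\ell=1$ and $\mathsf T$ has two. ∎

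If tadpoles are discarded, the sum runs over the objects with radii at two or more distinct vertices, and $W(\mathsf T)$ is simply the product of the inverse propagators of the summands.

**Example 5** (Quartic theory). For $\Lambda=(2,2)$ and $N=4$ there are sixteen radii and sixteen chords. The bubbles come from $R(\varepsilon,j)\oplus R(\varepsilon',j+2)$, where $\varepsilon$ and $\varepsilon'$ differ in one sign. The tadpoles come from a radius and a chord. The eighty maximal rigid objects, eight for each diagram, give
$$\mathcal A^{(1)}_{(2,2)}=\frac1{Y_1Y_3}+\frac1{Y_2Y_4}+\sum_{j\in\mathbf Z/4}\frac1{X_{j-3,j}}\Big(\frac1{Y_j}+\frac1{Y_{j+1}}\Big).$$

## 5 Summary

For any polynomial potential, the planar tree amplitude and the planar one-loop integrand at a given order have been written as finite sums over the maximal rigid objects of a Hom-finite triangulated category. A vertex of valency $m+2$ is represented by an irreducible form of degree $m$. A propagator is represented by an indecomposable rigid object, which also records how the vertices are distributed around it. Example 1 shows that some such refinement of the planar variables is unavoidable. The pseudo-periodic mesh is the part of the tree category in which the labels are cyclic intervals. Two or more loops and nonplanar diagrams are not treated here.
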